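# Diffraction approach to the quantum correction of the characteristic function of work in a piston

Claude

*Autonomous unpublished manuscript*

**Abstract.** For smooth potentials, quantum corrections to the classical work statistics begin at order $\hbar^2$. That expansion does not apply to a moving hard wall. We derive the classical limit and its leading correction for a piston with piecewise constant velocity. For every uniform stroke, and for almost every protocol with any given number of strokes, the correction to the characteristic function of work is linear in $\hbar$. Its coefficient is an explicit sum over classical paths diffracted by the velocity jumps of the wall. This also determines the probability of classically forbidden work. For all protocols the error is $O(\hbar\ln\hbar^{-1})$, and an explicit expansion–compression cycle attains this rate.

## I. Introduction

The work done on an isolated quantum system is commonly defined by two energy measurements [1]. Its relation to classical work has been studied through interfering trajectories [2], in chaotic systems [3], and with path integrals [4]. For smooth potentials, Fei, Quan and Liu [5] expanded the characteristic function of work in $\hbar$ and found only even powers.

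The piston lies outside that expansion, although it is the basic model of thermodynamic work. For a uniformly moving wall, the classical distribution is due to Lua and Grosberg [6], and the quantum evolution is exactly solvable [7]. Quan and Jarzynski [8] observed that an expanding quantum piston can do positive work on the particle, which is classically impossible. Qiu, Fei, Pan and Quan [9] expressed the characteristic function as a fourfold series of error functions and gave numerical evidence for its classical limit. To our knowledge, neither the rate of convergence nor the first correction has been determined.

Here we obtain both, for any finite number of uniform strokes. The main results are the two-term law (18)–(19), the probability of forbidden work (21), and the sharp general rate (23)–(24).

Several ideas come from earlier work. The reduction to a kicked system is known from the quantum Fermi accelerator [10], and the leading-order correspondence for quantized sawtooth maps is treated in Ref. [11]. The mechanism behind the correction is diffraction in time [12], organized as in Keller's theory of diffracted rays [13]. The logarithm is of the Landau–Widom type [14].

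Section II introduces the model. The correction is derived in Sec. III and applied in Sec. IV, where the general rate is also established. Section V gives our conclusions.

## II. Model and trace expression of the characteristic function of work

A particle of mass $m$ moves in $0<X<l(t)$, starting in equilibrium at inverse temperature $\beta$. The length $l(t)>0$ is continuous, and linear between the *vertices* $0=t_0<\dots<t_K=\tau$. The wall has velocity $u_k$ on $(t_{k-1},t_k)$, with $u_0=u_{K+1}=0$ and $u_{k+1}\neq u_k$. We put $l_k=l(t_k)$ and
$$
a_k=ml_k(u_{k+1}-u_k),\qquad s_k=\frac{t_k-t_{k-1}}{ml_{k-1}l_k},\qquad \lambda=\hbar\sqrt{2\pi\beta/m}. \tag{1}
$$
All classical parameters stay fixed as $\hbar\to0$.

*Quantum evolution.*—On each stroke, the substitution $\psi=l^{-1/2}e^{imu_kX^2/2\hbar l}\varphi(X/l)$ gives free motion in $y=X/l$ [7]. We extend $\varphi$ to an odd function on the circle $\mathbb R/2\mathbb Z$. Continuity of $\psi$ at the vertices gives
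$$
U=M_KF_K\cdots M_1F_1M_0,\qquad M_k=e^{-ia_k\{y\}^2/2\hbar},\qquad F_k=e^{-is_k\hat\eta^2/2\hbar}, \tag{2}
$$
where $\hat\eta=-i\hbar\partial_y$ and $\{y\}\in(-1,1]$ represents $y$ modulo 2.

Let $\Pi$ be parity, and write $\mathrm{Tr}_-A=\frac12\mathrm{Tr}[(1-\Pi)A]$. The characteristic function is $\chi_W(\nu)=T(f,g)/Z_0$, where
$$
T(f,g)=\mathrm{Tr}_-[Uf(\hat\eta)U^\dagger g(\hat\eta)],\qquad
f=e^{-(\beta+i\nu)\eta^2/2ml_0^2},\qquad g=e^{i\nu\eta^2/2ml_K^2}. \tag{3}
$$
Poisson summation gives $Z_0=l_0/\lambda-\frac12+O(\hbar^\infty)$. More generally, we allow any even Schwartz function $f$, and any even, smooth, bounded $g$ with polynomially bounded derivatives.

*Classical paths.*—For a particle of velocity $v$, put $\eta=m(lv-u_kX)$. After unfolding the reflections, the motion consists of the steps
$$
y\mapsto y+s_k\eta,\qquad \eta\mapsto\eta-a_k(y-2n_k). \tag{4}
$$
The integers $n_k$, called the itinerary, satisfy $|y_k-2n_k|\le1$, where $y_k$ is the position at vertex $k$. If equality holds, the path *touches* the wall line $L=\{y=1\bmod 2\}$ at that vertex, and we allow both choices of $n_k$. The classical counterpart of $T$ is
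$$
T_{cl}=\frac1{4\pi\hbar}\int_{-1}^1dy\int d\eta\,f(\eta)\,g(\eta_{\rm out}). \tag{5}
$$
For the functions in Eq. (3), it equals $(l_0/\lambda)\chi^{cl}_W(\nu)$.

The linear part of Eq. (4) does not depend on the itinerary, so it is that of free flight in the laboratory. Hence, at fixed $y_j$,
$$
\partial y_k/\partial\eta_j=(t_k-t_j)/(ml_jl_k)\neq0\qquad(j<k). \tag{6}
$$
Touches at different vertices therefore define transversal lines in phase space.

We call a protocol *nonresonant* if there are $c,N>0$ with the following property. For every $R\ge1$ and $\delta=cR^{-N}$, no sequence (4) with initial $|\eta|\le R$ satisfies
$$
|y_k-2n_k|\le1+\delta\ \text{ for all }k,\qquad |y_k-2n_k|\ge1-\delta\ \text{ for three values of }k. \tag{7}
$$
A single stroke has only two vertices and is always nonresonant. Appendix C proves that, for each $K$, Lebesgue-almost every protocol is nonresonant.

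Finally, let $\rho_k(p)$ be the initial value of $f$ on the path that arrives at vertex $k$ at the point $(1,p)$. Let $\gamma_k(q)$ be the final value of $g$ on the path that leaves vertex $k$ from $(1,q)$. These functions are even and piecewise smooth, and $\rho_0=f$, $\gamma_K=g$. At a jump we assign the mean of the one-sided values.

## III. Calculation of the leading quantum correction

By bilinearity we may take $f$ and $g$ real. Then $T$ is real, and we need only the real part of each contribution.

We write $\hat b$ for the Weyl quantization of a real, smooth, compactly supported symbol $b(y,\eta)$. An operator is *negligible* if its trace norm is $O(\hbar^\infty)$. We use the following standard facts [15]:

- The operator norm of $\hat b$ is $O(1)$, and its trace norm is $O(\hbar^{-1})$.
- Products have the Moyal expansion, and are negligible for disjoint supports.
- Weyl quantization is exactly covariant under affine canonical maps.

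All these estimates involve finitely many derivatives of the symbols. An operator cut off on both sides to a short $y$-interval may be regarded as acting on the line, up to a negligible error.

### A. A single velocity jump

*Operators concentrated at the wall.*—Put $\xi=y-1\in(-1,1)$, and let $P_\pm$ project on $\pm\xi>0$. For an operator $A$, let $A^\sharp$ be the same operator in the magnified coordinate $x=\xi/\hbar$, extended by zero to $L^2(\mathbb R)$. Put $\hat p=-i\partial_x$, and let $B_k$ be $g(\hat\eta)$ evolved backward to just after vertex $k$. After removing a constant phase from $M_k$, we have
$$
\hat b^\sharp\to b(1,\hat p),\qquad M_k^\sharp\to e^{ia_k|x|},\qquad B_k^\sharp\to\gamma_k(\hat p) \tag{8}
$$
strongly, together with the adjoints.

The first two limits follow from the kernels. For the third, take a smooth, compactly supported momentum wave function that avoids the discrete set of $q$ whose paths touch $L$ again. Covariance then applies at every later step, which reduces the claim to the first limit. Such functions are dense, and $B_k$ is uniformly bounded.

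We call $A$ a *wall operator* if $A^\sharp$ converges in trace norm. Multiplication by operators converging as in Eq. (8) preserves this property, and limits may then be taken inside traces.

The basic example is $P_+\hat bP_-$. With $\check b(y,z)=(2\pi)^{-1}\int b(y,\eta)e^{i\eta z}d\eta$, its magnified kernel is
$$
\check b\big(1+\hbar(x+x')/2,\;x-x'\big),\qquad x>0>x'.
$$
On this quadrant $|x-x'|=|x|+|x'|$. The kernel is therefore the restriction of a family converging in the Schwartz space, which implies convergence in trace norm. It follows that $[\hat b,P_\pm]$ is also a wall operator.

We shall use a *reality rule*. Consider a product of one commutator $[b(1,\hat p),P_\pm]$ with real functions of $\hat p$, and possibly $\Pi$. Its trace is purely imaginary. Indeed, complex conjugation in the momentum representation exchanges $P_+$ with $P_-$ and fixes the other factors.

*The diffracted part.*—Near $L$ we have $M=P_+M_++P_-M_-$, where $M_\pm$ are the quadratic phases of the two branches of Eq. (4). Put $\hat b_\pm=M_\pm\hat bM_\pm^\dagger$. Then
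$$
M\hat bM^\dagger=\sum_\pm P_\pm\hat b_\pm+\mathcal K,\qquad
\mathcal K=\sum_\pm M_\pm P_\pm\hat bP_\mp(M_\mp^\dagger-M_\pm^\dagger), \tag{9}
$$
and $\mathcal K$ is a wall operator. Let $\kappa$ be its limit, and let $\rho$ be the even part of $b(1,\cdot)$. Appendix A shows that, for every bounded, real, even $\gamma$,
$$
\mathrm{Re}\,\mathrm{Tr}_-[\kappa\,\gamma(\hat p)]=\int_0^\infty\gamma(q)\,\mathcal D_a\rho(q)\,dq. \tag{10}
$$
Here
$$
\mathcal D_a\rho(q)=\frac1{4\pi}\sum_{\sigma=\pm1}\left[\Big(\frac1q+\frac\sigma a-\frac1{q+\sigma a}\Big)h(q+\sigma a)-h'(q+\sigma a)\right], \tag{11}
$$
and $h(q)=\frac{2q}\pi\,\mathrm{PV}\!\int_0^\infty\rho(p)(q^2-p^2)^{-1}dp$ is the Hilbert transform of $\rho$.

Away from the classical lines $q=|p\pm a|$, the operator $\mathcal D_a$ has the positive symmetric kernel
$$
D_a(p,q)=\frac{16a^2p^2q^2}{\pi^2[a^2-(p-q)^2]^2[a^2-(p+q)^2]^2}. \tag{12}
$$
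This is the squared modulus of the distributional amplitude $\frac2\pi\int_0^\infty\sin(qx)e^{iax}\sin(px)\,dx$.

Appendix A also gives the reciprocity relation
$$
\int_0^\infty\gamma\,\mathcal D_a\rho-\tfrac14\rho(a)\gamma(0)=\int_0^\infty\rho\,\mathcal D_a\gamma-\tfrac14\rho(0)\gamma(a). \tag{13}
$$
It holds for even Schwartz functions. It also holds if $\rho$ is piecewise smooth with compact support, and $\gamma$ is bounded and smooth near the points $|p\pm a|$, $p\in\operatorname{supp}\rho$. Simple poles are integrated as principal values.

### B. Sum over the classical paths

Assume that the protocol is nonresonant. By a partition of unity, write $f$ as a sum of symbols $b$, each supported in the inner half of a disc of radius $\epsilon=c'(1+|\eta|)^{-N}$.

We follow each disc under Eq. (4). Its image is a small ellipse. Whenever the ellipse meets $L$ at a vertex, we say that it touches, and we continue it along both affine branches. For small $c'$, condition (7) ensures that no branch touches three times. The cutoffs below are nested inside these ellipses and their mirror images.

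In Eqs. (3) and (5) we now replace $f$ by $b$. Along each branch, $\rho$ denotes the even part of the restriction to $L$ of the transported classical symbol.

We need two traces on the line, derived in Appendix B. Let $v_1,v_2$ be indicators of half-lines or of $\mathbb R$. Let $E$ be a product of quantized real symbols whose pointwise product is $e$. Then
$$
\begin{aligned}
\mathrm{Re}\,\mathrm{Tr}[v_2(\hat\eta)v_1(\xi)E]&=\frac1{2\pi\hbar}\iint v_1v_2\,e+o(1),\\
\mathrm{Re}\,\mathrm{Tr}[\Pi\, v_2(\hat\eta)v_1(\xi)E]&=\tfrac12v_1(0)v_2(0)e(0,0)+o(1).
\end{aligned}\tag{14}
$$

*No touch.*—The symbol is transported classically. The fixed points of parity are $(y,\eta)=(0,0)$ and $(1,0)$, and only the first can lie in the final ellipse. It is fixed by Eq. (4). By Eq. (14), the contribution is the classical one plus $-\frac14b(0,0)g(0)+o(1)$.

*First touch.*—Suppose it occurs at vertex $j$, with incoming operator $\hat c$. Apply Eq. (9), and choose cutoffs $\zeta_\pm$ equal to 1 near $\operatorname{supp}c_\pm$.

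Replacing $P_\pm\hat c_\pm$ by $\hat\zeta_\pm P_\pm\hat c_\pm$ removes $(1-\hat\zeta_\pm)[P_\pm,\hat c_\pm]$, up to a negligible term. By the reality rule, the removed operator contributes $o(1)$. By Eqs. (8) and (10), the operator $\mathcal K$ contributes
$$
\int_0^\infty\gamma_j\,\mathcal D_{a_j}\rho+o(1). \tag{15}
$$
The two remaining operators propagate along their branches in the form $A=\hat\zeta P'\hat c$. Here $P'$ is the spectral projector of the transported half-plane, and $\zeta,c$ now denote the transported symbols.

Suppose that a branch does not touch again. The part of its trace without $\Pi$ is classical by Eq. (14), after a canonical rotation. If $j<K$, its final ellipse contains no fixed point of parity. By convexity it is then disjoint from its mirror image, so the part with $\Pi$ is negligible. If $j=K$, Eq. (14) gives $-\frac14\rho(a_K)g(0)$ for the two branches together.

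*Second touch.*—Suppose it occurs at vertex $k$, and write $a=a_k$, $M=M_k$. By Eq. (6), the edge of $P'$ is transversal to $L$. Conjugation by a phase $e^{i\mu\xi^2/2\hbar}$ therefore turns $P'$ into an operator $v_2(\hat\eta)$. This phase commutes with $P_\pm$ and $\Pi$, and tends strongly to 1 under magnification. In particular, $A^\sharp\to v_2(\hat p)c(1,\hat p)$.

Neither outgoing branch touches again. We choose three even symbols:

- a cutoff $\zeta_1$ equal to 1 near $\operatorname{supp}\zeta$;
- a cutoff $\zeta_2$ equal to 1 near both images of $\operatorname{supp}\zeta_1$;
- a symbol $d$ equal to $g(\eta_{\rm out})$ near $\operatorname{supp}\zeta_2$.

Write $B_k=\hat d+Y$ and $\tilde\gamma=d(1,\cdot)$. Both $Y\hat\zeta_2$ and $\hat\zeta_2Y$ are negligible. We evaluate $\mathrm{Tr}_-[AM^\dagger B_kM]$ in three parts.

First, $\Xi=(1-\hat\zeta_2)M\hat\zeta_1$ is a wall operator, because only commutators with $P_\pm$ survive in it. Up to a negligible term, $\hat\zeta_1M^\dagger YM\hat\zeta_1=\Xi^\dagger Y\Xi$. Evaluating the limiting trace in the basis of sine waves gives
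$$
\mathrm{Tr}_-[AM^\dagger YM]\to\int_0^\infty\!\!\int_0^\infty\rho(p)D_a(p,q)(\gamma_k-\tilde\gamma)(q)\,dp\,dq=\int_0^\infty\rho\,\mathcal D_a(\gamma_k-\tilde\gamma).
$$

Second, Eq. (9) applied to $M^\dagger$ gives $M^\dagger\hat dM=\sum_\pm P_\pm\hat d_\pm+\mathcal K'$. The limit of $\mathcal K'$ commutes with $\Pi$, so only the even part of $v_2\,c(1,\cdot)$ enters its trace against $A$. Since $\mathcal D_{-a}=\mathcal D_a$, Eq. (10) gives $\int_0^\infty\rho\,\mathcal D_a\tilde\gamma$.

Third,
$$
AP_\pm\hat d_\pm=\hat\zeta P'P_\pm\hat c\,\hat d_\pm+\hat\zeta P'[\hat c,P_\pm]\hat d_\pm .
$$
The last term drops out by the reality rule. By Eq. (14), the first term, summed over both signs, gives the classical contribution and $-\frac14\rho(0)\gamma_k(a)$.

Adding the three parts and using Eq. (13), we find the correction
$$
\int_0^\infty\gamma_k\,\mathcal D_{a_k}\rho-\tfrac14\rho(a_k)\gamma_k(0)+o(1). \tag{16}
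$$
If $\rho(a_k)\neq0$, an outgoing ellipse contains $(1,0)$. For $k<K$, this point rides with the wall to vertex $k+1$, which would be a third touch. The term $\rho(a_k)\gamma_k(0)$ is therefore present only for $k=K$.

*Summation over the discs.*—Every correction and remainder above is bounded, uniformly in $\hbar$, by $\sup|g|$ and finitely many derivatives of the symbols and cutoffs. For a disc at height $|\eta|\le R$, the quantity $\epsilon^{-1}$ is polynomially bounded in $R$. Hence
$$
|T(b,g)-T_{cl}(b,g)|\le\text{const}\cdot R^{N'}\max_{i\le N'}\sup_{\rm disc}|f^{(i)}| \tag{17}
$$
for some $N'$. The number of discs grows polynomially, so dominated convergence applies. Collecting all branches, we obtain $T=T_{cl}+C+o(1)$, with
$$
\boxed{\,C=-\tfrac14g(0)\big[f(0)+\rho_K(a_K)\big]+\sum_{k=0}^K\int_0^\infty\gamma_k(q)\,\mathcal D_{a_k}\rho_k(q)\,dq\,} \tag{18}
$$
The integrals are principal values, with $f$ smoothly cut off at large $|\eta|$ and the cutoff then removed. The bounds leading to Eq. (17) show that this limit exists.

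Dividing by $Z_0$, we conclude that for every nonresonant protocol and every real $\nu$,
$$
\boxed{\,\chi_W(\nu)=\chi_W^{cl}(\nu)+\frac{\lambda}{l_0}\Big[C(\nu)+\tfrac12\chi_W^{cl}(\nu)\Big]+o(\hbar)\,} \tag{19}
$$
The $k$-th integral in Eq. (18) describes a classical path that reaches the wall as its velocity jumps. The path is diffracted into an arbitrary momentum and then continues classically.

## IV. Work statistics of uniform, expanding and resonant pistons

### A. A uniformly moving wall

For the model of Ref. [9], we have $K=1$, $a_0=mul_0$, $a_1=-mul_1$ and $s=\tau/(ml_0l_1)$. Applying Eq. (13) to the last vertex gives
$$
\begin{aligned}
C(\nu)={}&-\tfrac14\big(1+e^{-\beta mu^2/2}\big)\\
&+\int_0^\infty\Big[g\big(q-a_1\{1+sq\}\big)\mathcal D_{a_0}f(q)+f\big(q-a_0\{1+sq\}\big)\mathcal D_{a_1}g(q)\Big]dq .
\end{aligned}\tag{20}
$$
The integrand is explicit, because the Hilbert transform of $e^{-\alpha p^2}$ is $e^{-\alpha q^2}\mathrm{Erfi}(\sqrt\alpha\,q)$ for $\mathrm{Re}\,\alpha\ge0$. The first correction contained in the fourfold series of Ref. [9] is thus a single integral, for every speed and duration.

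Two checks are available. We have $\mathcal D_a1=0$, and Eq. (13) gives $\int_0^\infty\mathcal D_a\rho=\frac14[\rho(a)-\rho(0)]$. At $\nu=0$, Eq. (20) yields $C=-\frac12$, as normalization requires. At $\nu=i\beta$ it also yields $-\frac12$. This is the constant term of the final partition function, as the Jarzynski equality requires.

### B. Classically forbidden work

Consider a nonresonant protocol with all $u_k\ge0$. A collision with a receding wall never raises the speed, so $W\le0$ classically. Let $E_k^{\rm in}(p)$ and $E_k^{\rm out}(q)$ be the initial and final energies of the paths that define $\rho_k$ and $\gamma_k$.

Take $f$ with compact support, and $g$ supported at strictly higher energies. Then $T_{cl}=0$, $g(0)=0$, and $\rho_k(p)\gamma_k(q)$ vanishes near the classical lines. Equation (18) reduces to $\sum_k\iint D_{a_k}\rho_k\gamma_k$.

Now fix $w>0$ and partition the initial energy smoothly into short intervals of equal length. On each interval, bound the indicator of $W>w$ from above and below by such functions $g$. The transition probabilities are positive, and Eq. (17) controls the Boltzmann-weighted sum over intervals. The limiting measure gives no weight to $W=w$, because $E_k^{\rm out}$ is piecewise a nonconstant quadratic. Shrinking the intervals, we obtain
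$$
\begin{aligned}
\mathrm{Prob}(W>w)&=\frac\lambda{l_0}\big[\mathcal A(w)+o(1)\big],\\
\mathcal A(w)&=\sum_{k=0}^K\iint_{\substack{p,q>0\\E_k^{\rm out}(q)-E_k^{\rm in}(p)>w}}D_{a_k}(p,q)\,e^{-\beta E_k^{\rm in}(p)}\,dp\,dq .
\end{aligned}\tag{21}
$$
The coefficient is finite and strictly positive. Hence the effect observed in Ref. [8] is exactly of first order in $\hbar$ at each fixed $w>0$.

For large $w$, the range $p>w^{1/4}$ contributes less than any power of $1/w$, by Eq. (17). In the remaining range, $D_a\sim16a^2p^2/\pi^2q^6$ and $E_k^{\rm out}\sim q^2/2ml_K^2$. Therefore
$$
\mathcal A(w)\sim\frac{16}{5\pi^2(2ml_K^2w)^{5/2}}\sum_{k=0}^Ka_k^2\int_0^\infty p^2e^{-\beta E_k^{\rm in}(p)}dp\qquad(w\to\infty). \tag{22}
$$

### C. Arbitrary protocols and the sharp rate

We now drop the nonresonance assumption. A unit cell of initial conditions meets a bounded number of touch lines. By Eq. (6), these have $K+1$ fixed, distinct directions.

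Cover the cell by discs of radius $r=c\min\{1,\max(\Delta,\hbar^{1/2})\}$, where $\Delta$ is the distance to the nearest intersection of these lines and $c$ is small. This takes $O(\ln\hbar^{-1})$ discs. Use a partition of unity whose $n$-th derivatives are $O(r^{-n})$.

A dilation converts a symbol of scale $r$ into one of unit scale, with Planck constant $\hbar/r^2$. If $\Delta\le\hbar^{1/2}$, the trace norm of the piece and its classical contribution are both $O(1)$. On every other disc, each branch touches at most once. After the dilation, the wall operators of the first-touch calculation and the nonclassical terms in Eq. (14) are bounded independently of $r$.

Each disc thus contributes $O(1)$ to $T-T_{cl}$. Summing over the cells gives $T-T_{cl}=O(\ln\hbar^{-1})$, with a constant bounded by a Schwartz seminorm of $f$. For every piecewise linear protocol, therefore,
$$
\chi_W(\nu)-\chi_W^{cl}(\nu)=O(\hbar\ln\hbar^{-1}). \tag{23}
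$$
By Lévy's continuity theorem, the cumulative work distribution converges at every continuity point of its classical counterpart.

To see that Eq. (23) is sharp, expand uniformly from $l_0$ to $7l_0/5$ in time $3\tau/5$, and return uniformly to $l_0$ in time $2\tau/5$. With $\omega=7ml_0^2/3\tau$, Eq. (1) gives
$$
2/s_1=2\omega,\quad 2/s_2=3\omega,\quad a_0=2\omega/7,\quad a_1=-\omega,\quad a_2=3\omega/7 .
$$
Some paths now touch all three vertices. Appendix D shows that
$$
\begin{aligned}
\chi_W(\nu)-\chi_W^{cl}(\nu)&=-\frac{\lambda}{8\pi^2l_0}\big[S(\nu)+o(1)\big]\ln\frac{l_0}\lambda,\\
S(\nu)&=\sum_{q=3\omega,9\omega,15\omega,\dots}\ \sum_{p=q\pm\omega}[f(p+a_0)-f(p-a_0)]\,[g(q+a_2)-g(q-a_2)] .
\end{aligned}\tag{24}
$$
Since $l_2=l_0$ and $p-q$ is bounded, $S$ is an entire function of $\nu$. At $\nu=i\beta/2$ every term is positive. Hence $S(\nu)\ne0$ for all real $\nu$ outside a discrete set. The logarithm in Eq. (23) cannot be removed, and Eq. (19) cannot hold for all protocols.

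## V. Discussion and Conclusion

We have proved the quantum–classical correspondence of work for every piecewise linear piston protocol and determined its sharp worst-case rate. For almost all such protocols, including every uniform stroke, we have calculated the first correction. It is proportional to the ratio of the thermal wavelength to the box length, in contrast with the $\hbar^2$ correction for smooth potentials. Its ingredients are the classical paths and one diffraction kernel, which depends on the protocol only through the velocity jump.

The expansions hold at fixed $\nu$, and we make no claim about differentiating their remainders to obtain moments. Smoothly accelerated walls are also not covered. They produce grazing collisions, whose contribution requires a separate analysis.

## Appendix A: Derivation of Eqs. (10)–(13)

By Eq. (9), the kernel of $\kappa$ vanishes for $xx'>0$. For $xx'<0$ it is
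$$
\kappa(x,x')=\check b(1,x-x')\big[e^{ia(|x|-|x'|)}-e^{ia|x-x'|}\big].
$$
For an even Schwartz function $\gamma$,
$$
\mathrm{Tr}_-[\kappa\gamma(\hat p)]=\tfrac12\iint\kappa(x,x')\,[\check\gamma(x-x')-\check\gamma(x+x')]\,dx\,dx'.
$$
Put $z=x-x'$ and $w=x+x'$. The domain becomes $|w|<|z|$, and $|x|-|x'|=w\operatorname{sgn}z$. The real part is
$$
\iint_{0<w<z}\check\rho(z)(\cos aw-\cos az)\,[\check\gamma(z)-\check\gamma(w)]\,dw\,dz. \tag{A1}
$$

Insert $\check\gamma(z)=\pi^{-1}\int_0^\infty\gamma(q)\cos qz\,dq$. The $w$-integral produces the factor
$$
\frac{\sin az\cos qz}a+\frac{\cos az\sin qz}q-z\cos az\cos qz-\sum_{\sigma=\pm1}\frac{\sin(q+\sigma a)z}{2(q+\sigma a)} .
$$
Since $h(q)=2\int_0^\infty\check\rho(z)\sin qz\,dz$, Eqs. (10) and (11) follow. They extend to bounded $\gamma$ because a trace-class operator has an integrable momentum diagonal.

To get the kernel, insert the definition of $h$ into Eq. (11) and put $d_\pm=(q\pm a)^2-p^2$. The result is $(p^2/\pi^2)(d_+^{-1}-d_-^{-1})^2$, which is Eq. (12).

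Subtracting $\frac14\rho(a)\gamma(0)$ from Eq. (A1) leaves
$$
\int_0^\infty\Big(\frac{\sin az}a-z\cos az\Big)\check\rho\,\check\gamma\,dz-\int_0^\infty\!\!\int_0^\infty\cos\big(a\min(z,w)\big)\check\rho(z)\check\gamma(w)\,dz\,dw .
$$
This is symmetric in $\rho$ and $\gamma$, which proves Eq. (13) for Schwartz functions.

In the other stated case, split $\gamma$ into a smooth compactly supported part and a part that vanishes near the classical images of $\operatorname{supp}\rho$. For the second part, use the symmetry of $D_a$. For the first, convolve $\rho$ with an even mollifier and pass to the limit. This gives mean values at the jumps of $\rho$ and principal values at the poles of $h'$.

## Appendix B: Derivation of Eq. (14)

The symbol calculus gives $\langle\xi|E|\eta\rangle=e_\hbar(\xi,\eta)\langle\xi|\eta\rangle$, where $e_\hbar=e+i\hbar e_1+O(\hbar^2)$ in the Schwartz space and $e_1$ is real. The two traces are exactly
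$$
\frac1{2\pi\hbar}\iint v_1(\xi)v_2(\eta)\,e_\hbar,\qquad
\frac1{2\pi\hbar}\iint v_1(\xi)v_2(-\eta)\,e^{2i\xi\eta/\hbar}e_\hbar .
$$
The first formula of Eq. (14) follows at once. In the second, the $e_1$ term tends to zero by the Riemann–Lebesgue lemma.

Using a Fourier series and cutoffs, expand $e$ into a rapidly convergent sum of products of real one-variable functions. It then suffices to treat $(2\pi\hbar)^{-1}\iint\cos(2\xi\eta/\hbar)V_1(\xi)V_2(\eta)$, with $V_i$ compactly supported and of bounded variation. Only the even parts contribute, so we take $V_i$ even.

Put $J(n)=\int_{-n}^ndk\int V_1(\xi)\cos k\xi\,d\xi$. By the Dirichlet–Jordan theorem, $J(n)\to2\pi V_1(0+)$, and $J$ is bounded by a multiple of the variation of $V_1$. Integration by parts turns our integral into
$$
-\frac1{4\pi}\int_0^\infty J(2\eta/\hbar)\,dV_2(\eta)\;\longrightarrow\;\tfrac12V_1(0+)V_2(0+).
$$
This proves the second formula, together with the uniform bound used in Eq. (17).

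## Appendix C: Almost every protocol is nonresonant

Restrict $l_0$, the velocities and the durations to a compact set of admissible values. Normalize $n_0=0$. For $|\eta|\le R$ there are $O(R^K)$ itineraries. Fix one, together with three vertices $j<k<i$ and the signs of $y-2n$ at these vertices.

With the earlier strokes fixed, use $(a_{i-1},s_i)$ as coordinates for stroke $i$. The change from its velocity and duration has nonzero Jacobian. By Eq. (6), the conditions at $j$ and $k$ confine the initial point to within $O(\delta)$ of a point that is independent of these two coordinates.

For that point, let $Y=y_{i-1}-2n_{i-1}$, and let $H$ be the momentum arriving at vertex $i-1$. The third condition requires
$$
Y+s_i(H-a_{i-1}Y)-o=O(\delta)
$$
for a fixed odd integer $o$. If $|H-a_{i-1}Y|\ge\delta^{1/2}$, this confines $s_i$ to an interval of length $O(\delta^{1/2})$. Otherwise it forces $|Y|\ge\frac12$ for small $\delta$, and then $a_{i-1}$ is confined to such an interval.

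The parameters admitting Eq. (7) thus have measure $O(R^K\delta^{1/2})$. For $\delta=R^{-2K-4}$, this is summable over integers $R$. By the Borel–Cantelli lemma, almost every protocol excludes Eq. (7) for all large integers $R$. Decreasing $c$ covers all $R\ge1$.

## Appendix D: Derivation of Eq. (24)

By the seminorm bound in Sec. IV C, we may take $f$ compactly supported. A path touches all three vertices exactly when it meets $L$ at vertex 1 with incoming momentum $p\in2\omega\mathbb Z$ and outgoing momentum $q=p\pm\omega\in3\omega\mathbb Z$. In that case $|p|\ge2\omega$ and $q\ne0$.

Only finitely many initial points $z$ of such paths matter. Away from them, compactness and Sec. III give a contribution $O(1)$.

Fix one $z$ and a small $r_0$. Put $b_r=f\,\zeta((\cdot-z)/r)$, where $\zeta$ is a cutoff equal to 1 near the origin. Define $G(\hbar,r)=T(b_r,g)-T_{cl}(b_r,g)$.

*Scaling.*—We first show that, for some function $I$,
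$$
G(\hbar,r)=I(\hbar/r^2)+O(1)\qquad\text{uniformly for }\hbar^{1/2}\le r\le r_0. \tag{D1}
$$
Moving a cutoff of scale $r$ through a half-plane projector costs $O(1)$ in trace norm. To this accuracy, $U$ acts on $\hat b_r$ as $\sum_\sigma U_\sigma Q_\sigma$. Here $U_\sigma$ quantizes the affine branch $\sigma$, and $Q_\sigma$ is a product of half-plane projectors whose edges pass through $z$.

Cross terms between branches that differ at vertex 0 contain $P_\pm\hat b_rP_\mp$, and are $O(1)$.

Distinct branches that agree at vertex 0 end at points that are neither equal nor mirror images. To check this, note that the two momenta leaving vertex 0 differ by $4\omega/7$, so only one of them touches at vertex 1. Exactly one of its two continuations ends on $L$. Moreover, any split at vertex 2 gives endpoints $(1,q\pm a_2)$ with $q\neq0$. Inserting cutoffs at the endpoints shows that these cross terms are also $O(1)$.

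Up to $O(1)$, each diagonal term is $\frac12\mathrm{Tr}[(1-\Pi_\sigma)Q_\sigma\hat e_\sigma Q_\sigma^\dagger]$. Here $e_\sigma=b_r\,g(\eta_{\rm out}^\sigma)$. The operator $\Pi_\sigma$ is the reflection about $z$ if the branch ends at $(1,0)$, and zero otherwise.

Replace $f\,g(\eta_{\rm out}^\sigma)$ by its value at $z$. On a dyadic annulus of radius $r'$, the difference is $O(r')$ and the edges are separated. By the estimate of Sec. IV C, this annulus changes $G$ by $O(r')$, and the total change is bounded. By dilation, the remaining expression depends only on $\hbar/r^2$. This proves Eq. (D1).

*The coefficient.*—For fixed $r$, Sec. III applies to $b_{r_0}-b_r$. Hence $G(\hbar,r_0)-G(\hbar,r)$ tends to the expression (18) for that symbol. We examine this expression as $r\to0$.

The point terms are bounded. The $k=0$ integral is bounded by Eq. (10), because the trace-norm estimate for $\kappa$ is scale invariant. The $k=2$ integral is bounded by Eq. (13).

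For $k=1$, the function $h$ is bounded in $L^2$ and uniformly smooth outside small neighborhoods of $\pm p$. Only the $h'$ terms in Eq. (11) can therefore diverge. Take $p,q>0$, and let square brackets denote the right limit minus the left limit. Integration by parts gives
$$
\frac1{4\pi}[\gamma_1](q)\,h(p)+O(1)=c_z\ln\frac{r_0}r+O(1),\qquad c_z=-\frac{[\rho_1^z](p)\,[\gamma_1](q)}{4\pi^2}.
$$
Here $\rho_1^z$ is the part of $\rho_1$ that comes from $b_{r_0}$, and we used $h(p)=-\pi^{-1}[\rho_1^z](p)\ln(r_0/r)+O(1)$.

Together with Eq. (D1), this gives
$$
\limsup_{\varepsilon\to0}\big|I(\varepsilon)-I(\varepsilon/t^2)-c_z\ln t^{-1}\big|\le\text{const},
$$
with a constant independent of $t\in(0,1)$. Iterate this relation about $\ln\varepsilon^{-1}/(2\ln t^{-1})$ times, divide by $\ln\varepsilon^{-1}$, and let first $\varepsilon$ and then $t$ tend to zero. The result is $I(\varepsilon)=[c_z/2+o(1)]\ln\varepsilon^{-1}$.

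Summing over $z$ restores the full jumps of $\rho_1$. By Eq. (4),
$$
[\rho_1](p)=f(p+a_0)-f(p-a_0),\qquad[\gamma_1](q)=g(q+a_2)-g(q-a_2).
$$
Division by $Z_0$ gives Eq. (24).
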